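\documentclass[aps,prd,amsmath,amsfonts,10pt]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\G}{\mathcal G}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Instability of static traversable wormholes in higher-curvature gravity\\ with arbitrary matter and without spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of static wormholes is analyzed in $R/2+f(\G)$ gravity, where $\G$ is the Gauss-Bonnet invariant, for arbitrary minimally coupled matter and without spatial symmetry. Where $f_{\G\G}\neq0$, the perturbations have positive kinetic energy only if all sectional curvatures of space have the same strict sign. Consequently, every throat of spherical or toroidal topology carries a ghost or a degenerate kinetic term, a complete ghost-free space has no wormhole topology, and every asymptotically flat end that is not exactly flat contains a ghost. For every nonlinear $f$ analytic at zero, an end with nonzero mass and integrable Ricci curvature also has complex propagation speeds, and its linearized Cauchy problem is ill-posed with any finite loss of derivatives. In spherical symmetry, a flaring-out throat at which the matter obeys the null energy condition is accompanied by a ghost for every smooth $f$. The stable regions reported for anisotropic, isotropic and barotropic fluids therefore do not describe stable wormholes.
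\end{abstract}
\maketitle

\section{Introduction}
The accelerated expansion of the universe has motivated many extensions of General Relativity (GR). In modified Gauss-Bonnet gravity, a function $f(\G)$ is added to the Einstein-Hilbert Lagrangian \cite{NO,DT}. The new term also acts in strong fields, where it can imitate matter that violates the null energy condition (NEC).

This is of interest for traversable wormholes, which in GR require such matter \cite{MT,HV,FSW}. Wormholes supported by a Gauss-Bonnet term have been studied with a dilaton \cite{KKK}, in $f(R,\G)$ gravity \cite{SZ} and in $f(\G)$ gravity \cite{SNH}. Ilyas and Bamba \cite{IB} considered spherically symmetric $f(\G)$ wormholes with anisotropic, isotropic and barotropic fluids. They identified regions in which the matter obeys the energy conditions, and regions of stability in which its sound speed lies between zero and one. That test does not involve the gravitational perturbations.

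What is known about those perturbations relies on symmetry. Extending work of Rubakov \cite{Rub}, Evseev and Melichev \cite{EM} excluded stable, static, spherically symmetric, asymptotically flat wormholes in Horndeski theory, which contains $f(\G)$ gravity without matter; see also Ref.~\cite{Fra}. Instabilities of dilatonic wormholes are reported in Refs.~\cite{CKZ,shell}. Cosmological $f(\G)$ backgrounds with a fluid have a gradient instability \cite{DMT}, and ghosts of $f(R,\G)$ gravity were studied on Kasner-type and spherical backgrounds in Refs.~\cite{DFT,DST}. Minamitsuji, Takahashi and Tsujikawa \cite{MTT} found a ghost and complex angular speeds for spherical black holes in power-law $f(\G)$ models, perturbatively in the coupling. On general backgrounds, Reall \cite{Reall} showed that the characteristic polynomial of a Horndeski theory is the product of a quadratic, defined by an effective metric, and a quartic.

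In this paper we use Reall's effective metric to reduce the no-ghost condition of $f(\G)$ gravity to a condition on the sectional curvature of space. The stability problem then becomes one of Riemannian geometry, and needs neither spherical symmetry nor an equation of state. To our knowledge, this reduction and the resulting no-go theorems are new.

Section II fixes the wormhole geometry. Section III derives the kinetic energy and the dispersion relation of the perturbations. Sections IV and V establish the ghost and Laplacian instabilities. Section VI treats the fluids of Ref.~\cite{IB}, Section VII compares with earlier results, and Section VIII concludes.

\section{Static wormholes in General Relativity}
\subsection{The wormhole metric}
We take signature $(-+++)$ and $8\pi G_N=1$. A static metric is
\begin{equation}
ds^2=-N^2dt^2+\gamma_{ij}dx^idx^j ,
\end{equation}
with $N>0$ and $\gamma$ smooth on a connected three-manifold $\Sigma$. Its curvature is determined by
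\begin{equation}
S_{ij}=-{}^{(3)}G_{ij},\qquad Y_{ij}=-N^{-1}D_iD_jN ,
\end{equation}
where ${}^{(3)}G_{ij}$ and $D$ are the Einstein tensor and connection of $\gamma$. For a unit vector $n$, $S(n,n)$ is the sectional curvature of the plane orthogonal to $n$. The Bianchi identity gives $D^iS_{ij}=0$.

A \emph{throat} is a closed, connected, two-sided minimal surface in $\Sigma$ with nonnegative second variation of area \cite{HV}. An \emph{asymptotically flat end} is a region $\mathbb R^3\setminus\text{ball}$ in which $\gamma_{ij}-\delta_{ij}$ and $N-1$ are $O(r^{-\tau})$ for some $\tau>0$, each of the first four derivatives gaining a factor $r^{-1}$. If $\tau>1/2$ and the scalar curvature of $\gamma$ is integrable, the ADM mass in geometric units is \cite{MiaoTam,Herz}
\begin{equation}\label{mass}
M=\frac1{8\pi}\lim_{r\to\infty}\oint_{|x|=r}S_{ij}x^in^j\,dA .
\end{equation}

\subsection{Spherical symmetry and the null energy condition}
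For $\gamma=dl^2+r(l)^2d\Omega^2$, let a prime denote $d/dl$. The shape function $\beta$ is defined by $r'^2=1-\beta/r$. The radial and tangential eigenvalues of $S$ and $Y$ are
\begin{equation}\label{sy}
s_r=\frac{1-r'^2}{r^2},\quad s_t=-\frac{r''}{r},\quad y_r=-\frac{N''}{N},\quad y_t=-\frac{N'r'}{Nr}.
\end{equation}
At a throat of radius $r_0$ we have $r'=0$, and the flaring-out condition is $2r_0r''=1-d\beta/dr>0$. Einstein's equations, with any cosmological constant, then give $\rho+P_r=-2r''/r_0<0$, so the NEC fails.

\section{Higher-order Gauss-Bonnet gravity and its perturbations}
\subsection{Field equations}
The action is
\begin{equation}
I=\int d^4x\sqrt{-g}\left[\frac R2+f(\G)+L_m(g,\Psi,\partial\Psi)\right],
\end{equation}
with $f$ smooth on the range of $\G$. Define $\xi=f_\G$, $V=\G f_\G-f$, and
\begin{equation}
P^{\mu\nu}{}_{\rho\sigma}=\tfrac14\delta^{\mu\nu\alpha\beta}_{\rho\sigma\gamma\delta}R^{\gamma\delta}{}_{\alpha\beta},\qquad
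C^\mu_\nu=\delta^\mu_\nu-8\nabla^\mu\nabla_\nu\xi .
\end{equation}
Then $\G=P^{\mu\nu}{}_{\rho\sigma}R^{\rho\sigma}{}_{\mu\nu}$, and the field equations are
\begin{equation}\label{field}
P^{\mu\nu}{}_{\rho\sigma}C^\sigma_\nu=V\delta^\mu_\rho-T^\mu_\rho .
\end{equation}
In an orthonormal frame, $P^{\mu\nu}{}_{\mu\nu}$ (no sum) is the sectional curvature of the plane orthogonal to the $\mu\nu$ plane. On a static background $P^{0i}{}_{0j}=S^i_j$, $P^{0i}{}_{jk}=0$ and $C^0_i=0$. We write $c_0=C^0_0$ and denote the spatial block of $C$ by $c$.

In spherical symmetry $c_0=1-8\xi'N'/N$, $c_r=1-8\xi''$ and $c_t=1-8\xi'r'/r$, and
\begin{equation}\label{sph}
\begin{aligned}
\rho+V&=c_rs_r+2c_ts_t, & V-P_r&=c_0s_r+2c_ty_t,\\
V-P_t&=c_ty_r+c_ry_t+c_0s_t,\quad & \G&=8(s_ry_r+2s_ty_t).
\end{aligned}
\end{equation}
In an asymptotically flat end $\nabla^j\G=O(r^{-4-2\tau-j})$ for $j\le2$. Hence $C^\mu_\nu\to\delta^\mu_\nu$ whenever $f$ is smooth at zero.

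We call a point \emph{regular} if $f_{\G\G}(\G)\ne0$ there. Near it, the theory is equivalent to the second-order system for $(g,\xi,\Psi)$ consisting of Eq.~(\ref{field}), $\G=dV/d\xi$ and the matter equations. On an open set without regular points, $\xi$ and $V$ are locally constant and Eq.~(\ref{field}) is Einstein's equation. For analytic nonlinear $f$, regular points are dense unless $\G$ equals a zero of $f_{\G\G}$ on an open set.

\subsection{Matter content and the principal symbol}
We require that $L_m$ contain no derivatives of the metric. This allows scalar and gauge fields, as well as perfect fluids and anisotropic elastic media described by comoving coordinates. Write $h=\delta g$ and $\chi=\delta\xi$. Terms of the quadratic action that mix $\delta\Psi$ with $h$ contain at most one derivative. The principal symbol, which governs short wavelengths, is therefore block diagonal. The sound speeds of the matter belong to one block, and we study the other. We assume that the matter block has only real characteristic frequencies, since otherwise the solution is already unstable.

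Freeze the coefficients at a regular point and consider waves $e^{ik_\mu x^\mu}$ with $k_\mu=(-\omega,\mathbf k)$. The terms with two derivatives are $\delta R^{\gamma\delta}{}_{\alpha\beta}=2k^{[\gamma}k_{[\alpha}h^{\delta]}_{\beta]}$ and $\delta C^\sigma_\nu=8k^\sigma k_\nu\chi$. With $X^\mu_\rho=P^{\mu\nu}{}_{\rho\sigma}k_\nu k^\sigma$, the linearized equations become
\begin{equation}\label{symbol}
E^\mu_\rho\equiv\tfrac12\delta^{\mu\nu\alpha\beta}_{\rho\sigma\gamma\delta}C^\sigma_\nu k^\gamma k_\alpha h^\delta_\beta+8\chi X^\mu_\rho=0,\qquad
\delta\G=4X^\mu_\rho h^\rho_\mu=0 .
\end{equation}
They follow from the two-derivative part of the quadratic Lagrangian,
\begin{equation}\label{L2}
L_2=\tfrac18\delta^{\mu\nu\alpha\beta}_{\rho\sigma\gamma\delta}C^\sigma_\nu\,\partial^\gamma h^\rho_\mu\,\partial_\alpha h^\delta_\beta+4P^{\mu\nu}{}_{\rho\sigma}\,\partial_\nu\chi\,\partial^\sigma h^\rho_\mu .
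\end{equation}
They are invariant under $h_{\mu\nu}\to h_{\mu\nu}+k_{(\mu}\zeta_{\nu)}$, and $k_\mu E^\mu_\rho=0$ identically.

\subsection{Kinetic energy}
Impose $h_{0\mu}=0$ and put $v_{ij}=\dot h_{ij}$, $w=\dot\chi$. On a static background, $L_2$ is the sum of a kinetic term $K$ and a term with spatial derivatives only. In an eigenframe of $c$,
\begin{equation}\label{K}
K=\tfrac14\sum_{(ijm)\ \rm cyclic}c_m\left(v_{ij}^2-v_{ii}v_{jj}\right)-4w\,S^{ij}v_{ij}.
\end{equation}
Consider initial data with $h=\chi=0$, whose energy is the integral of $K$. The constraint $E^0_0=0$ contains no time derivatives and holds automatically. The constraints $E^0_j=0$ read
\begin{equation}\label{mom}
k_i\,\partial K/\partial v_{ij}=0 .
\end{equation}
The residual gauge velocities are $v_{ij}\propto k_ik_j$, $w=0$.

A point is \emph{ghost-free} if, for every $\mathbf k\ne0$, $K>0$ on all solutions of Eq.~(\ref{mom}) that are not pure gauge. It has a \emph{ghost} if $K<0$ on some solution. In the remaining case the kinetic term of a physical mode vanishes, which is the usual signal of strong coupling, and we call the point \emph{degenerate}. Since $K$ does not contain $f_{\G\G}$ explicitly, these definitions extend to limits of regular points.

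\medskip\noindent\textbf{Proposition 1.} \emph{Let
\begin{equation}
q=\tr\left[(cS)^2\right]-\tfrac12\left[\tr(cS)\right]^2 .
\end{equation}
A point is ghost-free if and only if $c>0$ and $q<0$. It has a ghost if $c$ has a negative eigenvalue, or if $c>0$ and $q>0$. For $c>0$, the inequality $q<0$ implies that $S$ is definite, and $q\le0$ implies that $S$ is semidefinite.}

\smallskip\noindent\emph{Proof.} Take $\mathbf k$ along the third eigenvector of $c$, with $v_{12}$ the only nonzero velocity. Then Eq.~(\ref{mom}) holds and $K=c_3v_{12}^2/4$. Thus $c>0$ is necessary, and a negative eigenvalue gives a ghost.

For $c>0$ put $d=\det c$, $\tilde S=c^{1/2}Sc^{1/2}$ and
\begin{equation}
u=c^{-1/2}vc^{-1/2}-\frac{16w}{d}\left(\tilde S-\tfrac12\tr\tilde S\,\mathbf 1\right).
\end{equation}
Completing the square in Eq.~(\ref{K}) gives
\begin{equation}
K=\frac d8\left[\tr u^2-(\tr u)^2\right]-\frac{32q}{d}w^2 ,
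\end{equation}
and Eq.~(\ref{mom}) becomes $(u-\tr u\,\mathbf 1)c^{-1/2}\mathbf k=0$. With the third axis along $c^{-1/2}\mathbf k$, this says $u_{13}=u_{23}=u_{11}+u_{22}=0$. The component $u_{33}$ is gauge, and
\begin{equation}
K=\frac d4\left(u_{11}^2+u_{12}^2\right)-\frac{32q}{d}w^2 .
\end{equation}
This proves the first two statements.

In terms of the eigenvalues $x_i$ of $\tilde S$,
\begin{equation}\label{alg}
2q=2\sum_ix_i^2-\Big(\sum_ix_i\Big)^2=(x_1+x_2-x_3)^2-4x_1x_2 ,
\end{equation}
and the same holds for each permutation. So $q<0$ forces all products $x_ix_j$ to be positive, and $q\le0$ forces them to be nonnegative. Finally, $S$ and $\tilde S$ have the same signature. $\square$

\medskip
The two conditions for a ghost in Proposition 1 are open. If either holds at a limit of regular points, it also holds at regular points nearby.

\subsection{Dispersion relation}
Suppose $c_0>0$ and $c>0$, so that $C_{\mu\nu}$ is a Lorentzian metric. Write the generalized delta in Eq.~(\ref{symbol}) as a product of two volume forms. The first term of $E^{\mu\rho}$ is then $\Delta=\det(C^\mu_\nu)$ times its GR expression for the metric $C_{\mu\nu}$.

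Let $k_C^2=(C^{-1})^{\mu\nu}k_\mu k_\nu\ne0$, let $\Pi$ be the $C$-orthogonal projector transverse to $k$, and put $\bar h=\Pi h\Pi$. Moving the indices of $h_{\mu\nu}$ and $X^{\mu\nu}$ with $C$, the metric equation and its solution are
\begin{equation}
\tfrac12\Delta k_C^2\left(\bar h-\Pi\tr\bar h\right)=8\chi X,\qquad
\bar h=\frac{16\chi}{\Delta k_C^2}\left(X-\tfrac12\Pi\tr X\right).
\end{equation}
The scalar equation becomes $Q\chi=0$, where
\begin{equation}\label{Q}
Q(\omega,\mathbf k)=\tr\left[(CX)^2\right]-\tfrac12\left[\tr(CX)\right]^2,\qquad (CX)_\mu{}^\nu=C_{\mu\rho}X^{\rho\nu}.
\end{equation}
This is the quartic of Ref.~\cite{Reall} for $f(\G)$ gravity. Its coefficient of $\omega^4$ is $q$.

For $\omega\neq0$, the condition $h_{0\mu}=0$ fixes the gauge completely, and $E^{ij}=0$ implies $E^{0\mu}=0$. Thus, for $\omega k_C^2\ne0$, the metric block of the $7\times7$ system for $(h_{ij},\chi)$ is invertible, and the determinant of the system is $Q$ times a nonvanishing factor. A nonreal root $\omega$ at real $\mathbf k$ has $\omega k_C^2\neq0$. It or its conjugate describes a non-gauge mode that grows at a rate proportional to $|\mathbf k|$, that is, a \emph{Laplacian instability}.

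\section{Stability analysis: ghosts}
\subsection{General throats}
\noindent\textbf{Theorem 1.} \emph{Let $\mathcal T$ be a throat with the topology of a sphere or a torus, near which regular points are dense. Then some point of $\mathcal T$ has a ghost or is degenerate.}

\smallskip\noindent\emph{Proof.} Otherwise $S$ is definite on $\mathcal T$ by Proposition 1, with a single sign because $\mathcal T$ is connected. Let $n$ be the unit normal and $A$ the second fundamental form.

If $S>0$, then ${}^{(3)}R_{ij}n^in^j=\tr S-S(n,n)>0$. The second variation of area under a unit normal displacement is
\begin{equation}
-\int_{\mathcal T}\left({}^{(3)}R_{ij}n^in^j+|A|^2\right)dA<0,
\end{equation}
contrary to the definition of a throat.

If $S<0$, the Gauss curvature of $\mathcal T$ is $S(n,n)-|A|^2/2<0$. By the Gauss-Bonnet theorem its Euler characteristic is negative, which excludes the sphere and the torus. $\square$

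\subsection{Spherically symmetric throats}
Here the degenerate alternative disappears, and the NEC replaces the assumption on $f$.

\medskip\noindent\textbf{Theorem 2.} \emph{Near a spherically symmetric throat with $r''>0$, every regular point has a ghost. If $\rho+P_r\ge0$ at the throat, there are regular points arbitrarily close to it.}

\smallskip\noindent\emph{Proof.} Take $\mathbf k$ along the radial direction, labelled 1. At the throat $c_t=1$, so $c_t\neq0$ nearby. Equation (\ref{mom}) gives $v_{12}=v_{13}=0$ and $v_{22}+v_{33}=-16s_rw/c_t$. With $v_+=(v_{22}-v_{33})/2$, Eq.~(\ref{K}) becomes
\begin{equation}
K=\frac{c_r}{4}\left(v_+^2+v_{23}^2\right)-\frac{16s_r(c_rs_r-4c_ts_t)}{c_t^2}\,w^2 .
\end{equation}
At the throat this is
\begin{equation}\label{Kthroat}
K=\frac{c_r}{4}\left(v_+^2+v_{23}^2\right)-\frac{16}{r_0^4}\left[c_r+2\left(1-\frac{d\beta}{dr}\right)\right]w^2 .
\end{equation}
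If $c_r<0$, the first coefficient is negative. If $c_r\ge0$, the flaring-out condition makes the second one negative. Either sign persists nearby.

If a neighborhood of the throat contained no regular point, Einstein's equations would hold there, and Section II B would give $\rho+P_r<0$. $\square$

\subsection{Topology of ghost-free spaces}
\noindent\textbf{Theorem 3.} \emph{Suppose that $(\Sigma,\gamma)$ is complete, regular points are dense, and every point is ghost-free. Then the universal cover of $\Sigma$ is diffeomorphic to $\mathbb R^3$ or $S^3$. In particular $\pi_2(\Sigma)=0$.}

\smallskip\noindent\emph{Proof.} By Proposition 1, the sectional curvature is everywhere negative or everywhere positive. In the first case the Cartan-Hadamard theorem applies. In the second case, a complete noncompact manifold of positive sectional curvature is diffeomorphic to $\mathbb R^3$ \cite{GM}, and a compact three-manifold of positive Ricci curvature is covered by $S^3$ \cite{Ham}. $\square$

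\medskip
This excludes the inter-universe topology $\mathbb R\times S^2$ and the intra-universe topology $\mathbb R^3\#(S^1\times S^2)$, whatever the asymptotic behavior.

\subsection{Asymptotically flat ends}
The next result does not depend on the mass or on the topology of the throat. Its geometric step is in the spirit of the gap theorems of Greene and Wu \cite{GW}, but the sign of the curvature may vary.

\medskip\noindent\textbf{Theorem 4.} \emph{Let $f$ be smooth at zero, and let regular points be dense far out in an asymptotically flat end, as is automatic if $f_{\G\G}(0)\neq0$. Then there are ghosts at arbitrarily large $r$, unless $\gamma$ is exactly flat at large $r$. In that case all distant points are degenerate.}

\smallskip\noindent\emph{Proof.} At large $r$ we have $c>0$. If there are no ghosts there, then $q\le0$, so $S$ is semidefinite and $|S|\le|s|$, where $s=\tr S$.

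Let $S_+$ equal $S$ where $s>0$ and zero elsewhere. Take a smooth step function $\eta$, equal to 0 below 1 and to 1 above 2. The divergence of $\eta(s/\epsilon)S$ is $\epsilon^{-1}\eta'(s/\epsilon)S^{ij}D_js$. It is locally bounded uniformly in $\epsilon$, and it vanishes outside $\{\epsilon\le s\le2\epsilon\}$, so it tends pointwise to zero. By dominated convergence, $D_iS_+^{ij}=0$ as a distribution.

Fix $0<\sigma<\min(\tau,1)$ and put $\varphi=r-r^{1-\sigma}$. Its Euclidean Hessian has radial eigenvalue $\sigma(1-\sigma)r^{-1-\sigma}$ and tangential eigenvalues asymptotic to $1/r$. The Christoffel terms are $O(r^{-1-\tau})$. Hence $D_iD_j\varphi>0$ for $\varphi\ge L_0$, with $L_0$ large, and $|D\varphi|$ is bounded.

Let $\theta(\varphi)$ increase from 0 to 1 on $[L_0,L_0+1]$, equal 1 up to $L$, and decrease to 0 on $[L,2L]$ with $|\theta'|\le2/L$. Testing $S_+$ against $\theta D\varphi$ gives
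\begin{equation}
\int\theta\,S_+^{ij}D_iD_j\varphi=-\int\theta'\,S_+^{ij}D_i\varphi D_j\varphi
\le\frac2L\int_{L\le\varphi\le2L}|S|\,|D\varphi|^2=O(L^{-\tau}).
\end{equation}
The integrand on the left is nonnegative, and positive wherever $\theta S_+\ne0$. Letting $L\to\infty$ gives $S_+=0$ for $\varphi\ge L_0+1$.

The same argument applies to $-S$. So $S=0$ at large $r$, which means that $\gamma$ is flat and $q=0$. $\square$

\section{Stability analysis: Laplacian instabilities}
A ghost need not grow in the linear theory. We now exhibit modes that grow arbitrarily fast.

\subsection{Ends with nonzero mass}
\noindent\textbf{Theorem 5.} \emph{Let $f$ be smooth at zero, with $f_{\G\G}\neq0$ for all small $\G>0$. Consider an asymptotically flat end with $\tau>1/2$, integrable spacetime Ricci tensor, and $M\ne0$. Then there are regular points $p_n\to\infty$ and real wave vectors at which $Q$ has a simple root with}
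\begin{equation}
\lim_{n\to\infty}\frac{\operatorname{Im}\omega}{|\mathbf k|}\ge\frac12 .
\end{equation}

The hypothesis on $f$ holds for every nonlinear function analytic at zero. If $f(0)=0$, Eq.~(\ref{field}) shows that the Ricci tensor is integrable exactly when $T_{\mu\nu}$ is.

\smallskip\noindent\emph{Proof.} Norms are taken in static orthonormal frames. If $|{\rm Riem}|\le{\rm const}\,|{\rm Ric}|$ at all large $r$, then $S$ is integrable. Then $\liminf r\oint|S|\,dA=0$, and Eq.~(\ref{mass}) gives $M=0$. Hence there are points $p_n\to\infty$ with ${\rm Riem}\neq0$ and $|{\rm Ric}|/|{\rm Riem}|\to0$.

Along a subsequence, ${\rm Riem}/|{\rm Riem}|$ converges to a nonzero static Ricci-flat curvature tensor. In its principal frame,
\begin{equation}
S=Y={\rm diag}(e_1,e_2,e_3),\qquad e_1+e_2+e_3=0,\qquad \kappa\equiv\sum_ie_i^2>0 .
\end{equation}
Since $\G/|{\rm Riem}|^2\to8\kappa>0$, the points $p_n$ are eventually regular. Also $C\to\delta$, so $Q/|{\rm Riem}|^2$ converges to the quartic $Q_\infty$ of the limiting tensor.

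For $\mathbf k=(k,0,0)$, the eigenvalues of the limiting $X$ are $0$ and
\begin{equation}
e_1(k^2-\omega^2),\qquad e_3k^2-e_2\omega^2,\qquad e_2k^2-e_3\omega^2 .
\end{equation}
Their sum vanishes, and the sum of their squares is
\begin{equation}\label{Qinf}
Q_\infty=\kappa\left[(k^2-\omega^2)^2+4\mu_1^2k^2\omega^2\right],\qquad
\mu_1^2=\frac{(e_2-e_3)^2}{2\kappa}=1-\frac{3e_1^2}{2\kappa}.
\end{equation}
The four roots are
\begin{equation}\label{roots}
\omega=k\left(\pm\sqrt{1-\mu_1^2}\pm i\mu_1\right),
\end{equation}
and they are simple and nonreal if $0<\mu_1<1$.

The analogous numbers for the three axes satisfy $\sum\mu_i^2=3/2$, so some $\mu_i^2\ge1/2$. If that $\mu_i$ equals 1, then $e_i=0$ and the other two equal $1/2$. Thus some axis has $1/2\le\mu_i<1$. Simple roots persist under small changes of the coefficients, which proves the theorem. $\square$

\medskip
For Schwarzschild asymptotics and tangential $\mathbf k$, $\mu=\sqrt3/2$ and $\omega^2/k^2=e^{\pm2\pi i/3}$. This agrees with the black-hole speeds of Ref.~\cite{MTT}, where $c^2=-B_1\pm(B_1^2-B_2)^{1/2}$ with $B_1=1/2$ and $B_2=1$.

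\subsection{A local criterion in spherical symmetry}
\noindent\textbf{Theorem 6.} \emph{In spherical symmetry, there is a Laplacian instability at every regular point with $c_0,c_r,c_t>0$ and}
\begin{equation}\label{crit}
r'^2<1,\qquad r''>0,\qquad N'r'\ge0,\qquad N''\le0 .
\end{equation}

\noindent\emph{Proof.} The inequalities say $s_r>0>s_t$ and $y_t\le0\le y_r$. For tangential $\mathbf k$ of length $k$, the eigenvalues of $CX$ are $0$ and
\begin{equation}
x_1=c_r(y_tk^2-s_r\omega^2),\quad x_2=c_t(y_rk^2-s_t\omega^2),\quad x_3=s_t(c_0k^2-c_t\omega^2).
\end{equation}
For real $\omega\ne0$ we have $x_1<0<x_2$, so the algebraic identity (\ref{alg}) gives $Q>0$. The same identity gives $q>0$. Thus $Q$ has degree four in $\omega$, and it has a nonreal root unless it equals $q\omega^4$.

To exclude this, write $2Q=(x_2+x_3-x_1)^2-4x_2x_3$. At $\omega=0$ we have $x_2\ge0>x_3$, so $Q$ can vanish there only if $y_r=0$ and the square vanishes. But then $2Q=4c_0c_ts_t^2k^2\omega^2+O(\omega^4)$, so $Q\neq q\omega^4$. $\square$

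\subsection{Ill-posedness of the full linearized equations}
Lower-order terms and variable coefficients cannot remove the growth. To show this we adapt the argument of Lax \cite{Lax} to include the constraints. Let $\mathcal L$ be the full linearized operator, constraints included, acting on $U=(h_{ij},\chi,\delta\Psi)$ in the gauge $h_{0\mu}=0$. Matter gauge fields are taken in temporal gauge.

\medskip\noindent\textbf{Proposition 2.} \emph{Let $p$ be a regular point with $c_0>0$ and $c>0$, at which $Q$ has a simple root with $\operatorname{Im}\omega>0$ for some real $\mathbf k$. For no ball $B$ around $p$ and no constants $s$, $A$, $T_0$ does
\begin{equation}\label{est}
\sup_{t=T}|U|\le A\left(\|U\|_{C^s(t=0)}+\|\mathcal LU\|_{C^s(0\le t\le T)}\right),\qquad 0<T\le T_0,
\end{equation}
hold for all smooth $U$ with spatial support in $B$. The norms include time derivatives. In particular, the linearized Cauchy problem is ill-posed in every end covered by Theorem 5.}

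\smallskip\noindent\emph{Proof.} Omit the constraints for the moment. The remaining system is square, and its matter block is invertible at nonreal frequency. By Section III D, its determinant has a simple root $\Omega(x,\mathbf k)$ near $p$, smooth in $x$ and analytic in $\mathbf k$.

Seek $U=e^{i\lambda\phi}\sum_j\lambda^{-j}U_j$, where $\phi$ and the $U_j$ are formal power series in $t$ with smooth coefficients. The equation $\partial_t\phi=-\Omega(x,\partial_x\phi)$, with $\phi|_{t=0}=\mathbf k\cdot\mathbf x$, determines $\phi$ recursively. The amplitude $U_0$ is a multiple of the null vector of the symbol. The solvability conditions at successive orders in $\lambda$ are first-order transport equations. Their coefficient of $\partial_t$ is nonzero because the root is simple, so they too can be solved recursively. Choose $U_0|_{t=0}$ nonzero at $p$ and supported in a small ball inside $B$, and set the other free initial values to zero. All amplitudes then have spatial support in that ball.

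The linearized Bianchi identities, and their analogues for matter gauge fields, now give a homogeneous first-order system for the constraint residuals. Its symbol is triangular with diagonal entries proportional to $\partial_t\phi\neq0$. The leading nonzero term of the residuals in powers of $1/\lambda$ would be annihilated by this invertible matrix. So the constraints hold to all orders.

For any $n$, a sufficiently long truncation of the series therefore satisfies
\begin{equation}
|\partial^\alpha\mathcal LU|\le{\rm const}\,\lambda^{s+2}(t^n+\lambda^{-n})\,|e^{i\lambda\phi}|,\qquad|\alpha|\le s .
\end{equation}
Take $T=m\lambda^{-1}\ln\lambda$, so that $\lambda T^2\to0$. The left side of Eq.~(\ref{est}) is at least a constant times $\lambda^{m\operatorname{Im}\Omega(p)}$, while the data have norm $O(\lambda^s)$. Fix $m$ with $m\operatorname{Im}\Omega(p)>s$. On $0\le t\le T$, $|e^{i\lambda\phi}|$ is bounded by a fixed power of $\lambda$, so the source term tends to zero if $n$ is large enough. As $\lambda\to\infty$, Eq.~(\ref{est}) fails for the real or imaginary part of $U$. $\square$

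\section{Anisotropic, isotropic and barotropic fluids}
Reference \cite{IB} uses the model
\begin{equation}
f(\G)=\frac{a_1\G^{a_2}+a_3}{b_1\G^{b_2}+b_3}.
\end{equation}
It is analytic at zero for nonnegative integer exponents and $b_3\ne0$. Theorem 2 needs only smoothness at the values of $\G$ attained near the throat, so it applies to other exponents as well.

\subsection{Anisotropic case}
The family of Ref.~\cite{IB} has $\beta=r_0(r_0/r)^n$ with $n>-1$, and $N=e^{-\varepsilon/r}$ with $\varepsilon>0$, after a rescaling of its redshift parameter. Equation (\ref{sy}) gives
\begin{equation}
\begin{gathered}
s_r=\frac\beta{r^3},\qquad s_t=-\frac{(1+n)\beta}{2r^3},\qquad y_t=-\frac\varepsilon{r^3}\Big(1-\frac\beta r\Big),\\
y_r=\frac\varepsilon{r^3}\left[\Big(1-\frac\beta r\Big)\Big(2-\frac\varepsilon r\Big)-\frac{(1+n)\beta}{2r}\right].
\end{gathered}
\end{equation}
Here $\G$ is analytic and nonconstant, so regular points are dense for nonlinear analytic $f$. Theorem 2 gives a ghost near the throat, where the bracket in Eq.~(\ref{Kthroat}) equals $c_r+2(1+n)$.

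At large $r$ the inequalities (\ref{crit}) hold and $\G>0$. If $f$ is nonlinear and analytic at zero, Theorem 6 gives a Laplacian instability at every sufficiently large radius. This holds for all $n$, $\varepsilon$ and $r_0$, including the members with $n>0$, whose ADM mass vanishes.

\subsection{Isotropic case}
At a reflection-symmetric throat, $N'=r'=0$ and $c_0=c_t=1$. With $P_r=P_t$, Eq.~(\ref{sph}) gives $y_r=s_r-s_t>0$. The NEC gives $c_r\ge1+2r_0r''>0$. All the inequalities of Theorem 6 therefore hold at a flaring-out throat. Nonreal roots persist nearby, and Theorem 2 supplies regular points there. Such a throat has both a ghost and a Laplacian instability for every smooth $f$.

\subsection{Barotropic case}
An equation of state $P_r=k\rho$ or $P_t=k\rho$ does not enter the gravitational block of the symbol. Every smooth flaring-out solution obeying the NEC at its throat has a ghost by Theorem 2, for every $k$.

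\section{Comparative analysis}
Table~\ref{tab} lists the closest earlier results. The proof in Ref.~\cite{EM} is a monotonicity argument along the radial coordinate. It covers all Horndeski theories, but needs spherical symmetry. Our argument uses the absence of a bare kinetic term for $\xi$. It is specific to $f(\G)$ gravity, but allows any shape and any minimally coupled matter, and it locates the obstruction on the throat.

\begin{table}[h]
\caption{Stability results for static solutions of $f(\G)$ gravity.}\label{tab}
\begin{tabular}{|l|l|l|l|}
\hline
 & Background & Matter & Result\\ \hline
Ref.~\cite{IB} & spherical wormholes & three fluid types & fluid sound speeds\\
Ref.~\cite{EM} & spherical wormholes, flat ends & none & no stable solution\\
Ref.~\cite{MTT} & spherical black holes, power-law $f$ & none & ghost, complex speeds\\ \hline
Theorems 1, 3 & no symmetry, any asymptotics & arbitrary & ghost or degeneracy\\
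Theorem 4 & no symmetry, any mass & arbitrary & ghost unless flat\\
Theorem 5 & no symmetry, $M\neq0$ & integrable & ill-posedness\\ \hline
\end{tabular}
\end{table}

The restriction on the genus in Theorem 1 cannot be removed by considering the gravitational sector alone. Take $N=1$ and $\gamma=dl^2+\cosh^2l\,d\sigma^2$, where $d\sigma^2$ is a closed hyperbolic surface, and let $f_{\G\G}(0)\neq0$. Then $\G=0$, $c=\mathbf 1$, $S=-\gamma$ and $q=-3/2$, so this sector is ghost-free. The required source has $\rho+P=-2$, however, and the ends are not asymptotically flat.

\section{Conclusions}
In $f(\G)$ gravity, positive kinetic energy on a static background requires spatial curvature of a definite sign. This is incompatible with a spherical or toroidal throat, with wormhole topology, and with asymptotic flatness. Ends of nonzero mass are moreover linearly ill-posed under the hypotheses of Theorem 5. None of these statements requires spherical symmetry, an equation of state or an energy condition. Theorems 4 and 5 use only the distant region, so they also apply to static stars and black holes.

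The results have three limits. First, we have treated $f(\G)$ gravity as a classical theory at all wavelengths. If it is regarded as an effective theory, whether the unstable modes lie below its cutoff is a separate question. Second, without spherical symmetry we have not excluded wormholes that contain open regions with $f_{\G\G}=0$ and lie outside the hypotheses of Theorems 4 and 5. Third, time-dependent wormholes are not covered, and neither are theories that add a kinetic term or a constraint for $\xi$.

\end{document}
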